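\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CE}{\mathscr{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\intercal}
\newcommand{\rout}{\underset{\mathrm{out}}{\cdot}}
\newcommand{\rin}{\underset{\mathrm{in}}{\cdot}}

\begin{document}

\title[The free product structure of the UE traffic space]{A short proof of
the free product decomposition of the universal enveloping traffic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Au and Male proved that the universal enveloping traffic space of a tracial
$*$-probability space $\A$ is a free product $\A * \A^\tp * \Theta$, and that
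a homomorphic conditional expectation reduces $\Theta$ to the diagonal algebra.
We give a short, self-contained proof. Deleting one cycle from a cactus gives a
recursion for the trace, and the freeness of all three factors follows by
induction on the length of an alternating product. The argument needs no
non-crossing partitions, Kreweras complements, mixed cumulants, or block-cut
trees. A basis of reduced graphs supplies the algebraic statements. It also
corrects two points in the original treatment of the conditional expectation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Free probability describes large random matrices through the traces of their
products \cite{Voi91}. Male's traffic probability \cite{Mal20} allows products
indexed by graphs, and so also keeps track of transposes, entrywise products,
and diagonal matrices of row sums. C\'ebron, Dahlqvist, and Male \cite{CDM24}
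attached to each tracial $*$-probability space $(\A,\varphi)$ a \emph{universal
enveloping (UE) traffic space} $\mathcal{G}(\A)$, which models the limit of
unitarily invariant matrices. Its trace is a sum over cactus graphs.
Distributions of this kind have recently been used to analyze iterative
algorithms \cite{GJKP26}.

Matrices built from a single unitarily invariant ensemble can be asymptotically
free in spite of their dependence. Mingo and Popa found this for a matrix and
its transpose \cite{MP16} (see also \cite{Gab15}), and the degree matrix was
added in \cite[Corollary 4.7]{CDM24}. Au and Male then accounted for the whole
of $\mathcal{G}(\A)$: it is the free product of $\A$, the transpose $\A^\tp$,
and an algebra $\Theta$ that is diagonal up to degeneracy
\cite[Theorem 1.21]{AM20}.

Theirs is the only proof of the full statement that we know. It characterizes
cacti by edge connectivity and matches the cactus quotients of a cycle with
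non-crossing partitions. It then reindexes a sum by the Kreweras complement to
show that mixed cumulants in $\A$, $\A^\tp$, and the diagonal algebra vanish.
Finally, it transfers freeness to $\Theta$ through a conditional expectation
built on block-cut trees.

In this article, we examine only the cycle of the cactus that passes through
one marked edge. Deleting that cycle breaks the trace of an alternating product
into traces of shorter products, which verifies the definition of freeness
directly. The argument treats $\Theta$ from the start, so there is nothing to
transfer.

\subsection{Background}

We begin with the notions that we need from \cite{NS06}.

\begin{defn}[Free probability]
A \emph{tracial $*$-probability space} $(\A,\varphi)$ is a unital $*$-algebra
over $\C$ with a unital linear functional satisfying $\varphi(ab)=\varphi(ba)$
and $\varphi(a^*a)\geq 0$. Elements of $\ker\varphi$ are \emph{centered}. Given
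a family of unital subalgebras, a product $x_1\cdots x_n$ with $n \geq 1$ is
\emph{alternating} if each factor is taken from a member of the family and
neighboring factors are taken from different members. The subalgebras are
\emph{free} if $\varphi$ vanishes on all alternating products of centered
elements. Of the free cumulants $\kappa_k:\A^k\to\C$, we use only that they are
multilinear and cyclically invariant, and that $\kappa_1=\varphi$.

A \emph{conditional expectation} onto a unital $*$-subalgebra $\mathcal{C}$ is
a unital linear $\mathcal{C}$-bimodule map into $\mathcal{C}$ that preserves
the trace and adjoints. An element $x$ is \emph{degenerate} if $\varphi(xy)=0$
for all $y$. We write $x\equiv x' \pmod{\varphi}$ if $x-x'$ is degenerate.
\end{defn}

Our graphs are finite and directed, with loops and multiple edges allowed.
Paths and cycles are simple and ignore the directions of the edges. A path may
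have length zero, and a cycle may have length one or two.

\begin{defn}[Graph monomials]
A \emph{monomial} is a connected graph with edges labeled in $\A$ and two
\emph{roots}, the input and the output, taken up to isomorphism. It is
\emph{diagonal} if its roots coincide, and $\Delta(t)$ denotes $t$ with its
roots identified. The product $tt'$ glues the input of $t$ to the output of
$t'$, and the unit $1$ is the graph with one vertex and no edges. The adjoint
exchanges the roots, reverses the edges, and stars the labels. The \emph{edge
monomials} are
\[
  a=\rout\xleftarrow{\ a\ }\rin
  \qquad\text{and}\qquad
  a^\tp=\rout\xrightarrow{\ a\ }\rin\,, \qquad a\in\A .
\]
A vertex is \emph{removable} if it is not a root and its indegree and outdegree
are both one. By connectedness, the two edges at such a vertex are distinct.

The $*$-algebra $\B=\mathcal{G}(\A)$ is the span of the monomials modulo the
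following relations:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} a monomial is linear in each label;
\item\label{R2} an edge labeled $1$ may be contracted (deleted, if it is a
loop);
\item\label{R3} at a removable vertex, the two edges
$\xleftarrow{\,a\,}\cdot\xleftarrow{\,b\,}$ may be merged into one edge
$\xleftarrow{\,ab\,}$.
\end{enumerate}
These are the elementary steps of the relation in \cite{CDM24,AM20}, which
expands an edge labeled by a polynomial into a combination of directed paths.
The edge monomials form two unital $*$-subalgebras, $\A$ and $\A^\tp$.
\end{defn}

\begin{defn}[The trace of the UE traffic space]
A \emph{cactus} is a connected graph in which each edge lies on exactly one
cycle. Its cycles are called \emph{pads}, and it is \emph{oriented} if every
pad is a directed cycle. A directed cycle whose labels, read against the
arrows, are $a_1,\dots,a_k$ has weight $\kappa_k[a_1,\dots,a_k]$. For a labeled
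graph $G$, let $\tau^0[G]$ be the product of the weights of the pads if $G$ is
an oriented cactus, and $0$ otherwise. The trace of a monomial is
\begin{equation}\label{eq:trace}
  \psi(t)=\sum_{\pi}\tau^0[t^\pi].
\end{equation}
Here $\pi$ runs over the partitions of the vertices of $t$ that put the two
roots in the same block, and $t^\pi$ is obtained by identifying the vertices in
each block and keeping all of the edges.
\end{defn}

Formula \eqref{eq:trace} respects \ref{R1}--\ref{R3} and so defines a linear
functional on $\B$ \cite[Proposition 4.4]{CDM24}. This is part of the
construction of the UE traffic space, and it is the only result on traffics
that we assume. The functional is tracial because $\Delta(tt')$ and
$\Delta(t't)$ differ only in the position of the root.

\begin{defn}[Separation]
An edge or vertex of a monomial is \emph{separating} if it lies on every path
between the roots. A monomial is \emph{linked} if it has no separating edge.
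We write $\Theta(\B)$ for the span of the linked monomials and $\Delta(\B)$ for
the span of the diagonal monomials.
\end{defn}

The paths between the roots of $tt'$ are exactly the concatenations of such
paths in $t$ and in $t'$. Therefore
\begin{equation}\label{eq:separating}
  \operatorname{Sep}(tt')=\operatorname{Sep}(t)\cup\operatorname{Sep}(t'),
\end{equation}
where $\operatorname{Sep}$ denotes the set of separating edges and vertices.
In particular, $\Delta(\B)\subset\Theta(\B)$ are unital $*$-subalgebras.

\begin{rem}
Au and Male span $\Theta(\B)$ by the monomials that are diagonal or have a
cycle through both roots. This is the same space. Such monomials are clearly
linked. Conversely, Menger's theorem \cite{Men27} says that two distinct
vertices that no single edge disconnects are joined by two edge-disjoint paths.
Take two such paths between the roots of a linked, non-diagonal monomial. At
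each interior vertex $v$ that they share, move the two edges of the second path
to a new vertex, joined to $v$ by an edge labeled $1$. By \ref{R2}, the element
of $\B$ is unchanged, and the two paths now form a cycle.
\end{rem}

\subsection{Statement of results}

Positivity gives $\varphi(a^*)=\overline{\varphi(a)}$, so we may fix a basis
$S$ of $\ker\varphi$ consisting of self-adjoint elements. Call a monomial
\emph{reduced} if its labels lie in $S$ and it has no removable vertex. We will
see that the reduced monomials form a basis of $\B$.

\begin{thm}[Au and Male]\label{thm:main}
Let $(\A,\varphi)$ be a tracial $*$-probability space.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{free} The subalgebras $\A$, $\A^\tp$, and $\Theta(\B)$ are free in
$(\B,\psi)$. Hence so are $\A$, $\A^\tp$, and $\Delta(\B)$.
\item\label{product} The inclusions induce an isomorphism from the algebraic
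free product onto $\B$:
\[
  \B=\A*\A^\tp*\Theta(\B).
\]
\item\label{expectation} There is a homomorphic conditional expectation
$\CE:\B\to\A*\A^\tp*\Delta(\B)$. It satisfies $\CE(t)\equiv t \pmod{\psi}$ for
all $t\in\B$, and
\[
  \CE^{-1}(\Delta(\B))=\Theta(\B)+\ker\CE .
\]
For a reduced monomial $t$, we have $\CE(t)\in\Delta(\B)$ if and only if
$t\in\Theta(\B)$.
\end{enumerate}
\end{thm}

The statement in \cite{AM20} reads $\CE^{-1}(\Delta(\B))=\Theta(\B)$. Part
\ref{expectation} gives this equality on the basis of reduced monomials, and on
all of $\B$ up to degeneracy. As a literal equality of subspaces, it is false
for every choice of $\CE$ unless $\A=\C$ (Remark \ref{rem:kernel}). This is our
only departure from the original statement.

Several ingredients have earlier sources. Our recursion (Lemma
\ref{lem:recursion}) is a graph version of the standard decomposition of a
non-crossing partition along its first block \cite{NS06}. The idea of defining
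$\CE$ by collapsing cut-vertices is due to Au and Male, and Lemma
\ref{lem:collapse} is a case of their principle that highly connected vertices
must merge in a cactus quotient \cite[Lemma 2.5]{AM20}. They also use trees
without removable vertices as representatives in \cite[\S2.4]{AM20}. Our proof
that reduced monomials form a basis is the diamond argument of Newman and
Bergman \cite{New42,Ber78}. This basis is what makes $\CE$ well defined (Remark
\ref{rem:representatives}).

\section{The free product structure of the UE traffic space}

\subsection{The combinatorics of a single pad}

For a pad $P$ of a cactus $G$, let $G-P$ be the graph obtained by deleting the
edges of $P$.

\begin{lemma}\label{lem:pad}
Let $G$ be a cactus.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For any pad $P$, each component of $G-P$ contains exactly one vertex of
$P$.
\item Any two distinct vertices of $G$ can be disconnected by deleting two
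edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each component meets $P$ because $G$ is connected. Suppose that $G-P$
contains a path between two distinct vertices of $P$. A shortest such path,
together with an arc of $P$, forms a second cycle through an edge of $P$. This
is impossible.

(b) Take a path from $u$ to $v\neq u$, and let $P$ be the pad of its first
edge. By (a), the component of $u$ in $G-P$ is joined to the rest of $G$ only
by the two edges of $P$ at $u$. The path leaves this component at its first
step and cannot return without revisiting $u$. So these two edges disconnect
$u$ from $v$.
\end{proof}

If $G$ consists of a cycle $P$ with disjoint connected graphs $H_1,\dots,H_k$
attached, one at each vertex, then every other cycle of $G$ lies in a single
$H_j$. Hence
\begin{equation}\label{eq:factor}
  \tau^0[G]=\tau^0[P]\prod_{j=1}^k\tau^0[H_j].
\end{equation}
The next lemma is the main step of the proof.

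\begin{lemma}[One-pad recursion]\label{lem:recursion}
Let each of $x_1,\dots,x_n$ be an edge monomial or a linked monomial, with
$x_1$ an edge monomial. Let $J$ be the set of indices $i$ for which $x_i$ is an
edge monomial pointing the same way as $x_1$. Then
\begin{equation}\label{eq:recursion}
  \psi(x_1\cdots x_n)
  =\sum_{k\geq1}\ \sum_{\substack{1=i_1<\dots<i_k\\ i_1,\dots,i_k\in J}}
  \tau^0[\Delta(x_{i_1}\cdots x_{i_k})]\prod_{j=1}^k\psi(w_j),
\end{equation}
where $w_j=x_{i_j+1}\cdots x_{i_{j+1}-1}$ and $i_{k+1}=n+1$. An empty product
is $1$.
\end{lemma}

\begin{proof}
Let $T=\Delta(x_1\cdots x_n)$. Consider a partition $\pi$ for which $T^\pi$ is
an oriented cactus, and let $P$ be the pad through the edge $x_1$.

Take any path between the roots of $x_2\cdots x_n$. Its image in $T^\pi$ joins
the two ends of $x_1$, so it contains a path that forms a cycle with $x_1$. By
uniqueness, this cycle is $P$. The edges of $P$ other than $x_1$ are therefore
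separating in $x_2\cdots x_n$. By \eqref{eq:separating}, none of them lies in a
linked factor. Thus the edges of $P$ are edge monomials
$x_{i_1},\dots,x_{i_k}$, with $1=i_1<\dots<i_k$.

Deleting these edges from $T$ leaves the $k$ disjoint connected graphs
$w_1,\dots,w_k$. Their images cover $T^\pi-P$, which has $k$ components by
Lemma \ref{lem:pad}(a). So the images are exactly the components, and $\pi$
makes no identification between different $w_j$. Both roots of $w_j$ are sent
to vertices of $P$ in the same component, so $\pi$ identifies them. It follows
that $P=\Delta(x_{i_1}\cdots x_{i_k})$. Since $P$ is directed, every $i_j$ lies
in $J$.

Thus $\pi$ determines indices $i_1<\dots<i_k$ as in \eqref{eq:recursion} and,
for each $j$, a partition $\pi_j$ of the vertices of $w_j$ that identifies its
roots and makes $w_j^{\pi_j}$ an oriented cactus. Conversely, any such data
come from exactly one $\pi$: the quotient $T^\pi$ is the directed cycle
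$\Delta(x_{i_1}\cdots x_{i_k})$ with the cacti $w_j^{\pi_j}$ attached. Summing
\eqref{eq:factor} over these data gives \eqref{eq:recursion}.
\end{proof}

For a linked monomial $\theta$, let $\widehat\theta$ be the monomial obtained
by identifying all of its separating vertices. The roots are among these, so
$\widehat\theta$ is diagonal.

\begin{lemma}\label{lem:collapse}
If $\theta$ is linked, then $\psi(\widehat\theta)=\psi(\theta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace}, it suffices to show that if $\pi$ identifies the roots and
$\theta^\pi$ is a cactus, then $\pi$ identifies each separating vertex $v$ with
the roots. Otherwise, Lemma \ref{lem:pad}(b) gives edges $e$ and $f$ whose
deletion disconnects $v$ from the root in $\theta^\pi$. Since $\theta$ is
linked, some path between its roots avoids $e$. The vertex $v$ cuts this path
into two parts, one of which also avoids $f$. That part joins $v$ to a root, a
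contradiction.
\end{proof}

\subsection{Free independence}

Both sides of \eqref{eq:recursion} are multilinear. The formula therefore holds
for arbitrary factors taken from $\A$, $\A^\tp$, and $\Theta(\B)$, provided
that $x_1$ is taken from $\A$ or $\A^\tp$. The set $J$ then indexes the factors
taken from the same algebra as $x_1$.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{free}]
Let $x_1\cdots x_n$ be an alternating product of centered elements. We show
that its trace vanishes by induction on $n$, the case $n=1$ being trivial. For
$n\geq2$, let $x_r$ be the first factor taken from $\A$ or $\A^\tp$, so that
$r\leq 2$. If $r=2$, use traciality to move the factor $x_1\in\Theta(\B)$ to
the end. Now apply \eqref{eq:recursion} to the product starting at $x_r$.

The term with $k=1$ contains the factor $\tau^0[\Delta(x_r)]=\psi(x_r)=0$. In a
term with $k\geq2$, we have $w_1=x_{r+1}\cdots x_{s-1}$ for some $s$ with
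$r<s\leq n$ and $x_s$ taken from the same algebra as $x_r$. Alternation forces
$s\geq r+2$. So $w_1$ is a non-empty, shorter alternating product of centered
elements, and $\psi(w_1)=0$ by induction.
\end{proof}

\subsection{Reduced monomials and the algebraic free product}

This part of the argument does not involve the trace $\psi$.

\begin{lemma}\label{lem:basis}
The reduced monomials form a basis of $\B$. The linked ones among them form a
basis of $\Theta(\B)$, and the diagonal ones a basis of $\Delta(\B)$.
\end{lemma}

\begin{proof}
Call a contraction \ref{R2} or a merger \ref{R3} a \emph{move}. A move lowers
the number of edges by one, and it preserves the properties of being linked and
of being diagonal. Expanding labels in the basis $S\cup\{1\}$ and applying
moves repeatedly thus proves the three spanning claims.

For independence, we first compare two different moves on the same monomial. If
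one is a merger at $v$ and the other contracts an edge at $v$, then they give
the same monomial, since $1a=a1=a$. In all other cases, each move remains
available after the other, and the two orders give the same monomial. For
mergers at adjacent vertices, this is associativity in $\A$.

We now construct a map $N$ from monomials to formal linear combinations of
reduced monomials that is multilinear in the labels, is unchanged by moves, and
fixes each reduced monomial. Suppose that this has been done for fewer than $m$
edges. Let $t$ have $m$ edges, with labels in $S\cup\{1\}$. If no move applies,
then $t$ is reduced and we put $N(t)=t$. Otherwise, put $N(t)=N(t')$, where
$t'$ results from any one move. By the previous paragraph and the induction
hypothesis, the choice of move does not matter. Extend $N$ multilinearly to all
monomials with $m$ edges. Expanding the labels shows that it is still unchanged
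by moves, because the product of $\A$ is bilinear.

The map $N$ respects \ref{R1}--\ref{R3}, so it is defined on $\B$. It fixes the
reduced monomials, which are therefore linearly independent in $\B$.
\end{proof}

Let $\M$ be the set of reduced linked monomials. A root of a linked,
non-diagonal monomial has degree at least two, since a lone edge at that root
would be separating. It follows that $\M$ is closed under products: the glued
vertex of $\theta\theta'$ is a root if either factor is diagonal, and has
degree at least four otherwise. The set $\M$ is also closed under adjoints,
because the elements of $S$ are self-adjoint.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{product}]
By Lemma \ref{lem:basis}, the algebras $\A$, $\A^\tp$, and $\Theta(\B)$ have
bases $\{1\}\cup S$, $\{1\}\cup S^\tp$, and $\M$. Their algebraic free product
is therefore spanned by the alternating words in the three alphabets $S$,
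$S^\tp$, and $\M\setminus\{1\}$, including the empty word. It suffices to show
that multiplication maps these words bijectively onto the reduced monomials.

Cutting a monomial $t$ at its separating edges gives a factorization
\begin{equation}\label{eq:cut}
  t=\theta_0e_1\theta_1\cdots e_m\theta_m
\end{equation}
into edge monomials $e_i$ and linked monomials $\theta_i$. It is unique, since
by \eqref{eq:separating} the $e_i$ must be exactly the separating edges. If
$\theta_i\neq1$, then each of its roots is either a root of $t$ or has degree
at least three in $t$, so it is not removable. If $\theta_i=1$ and $0<i<m$,
then its vertex is removable exactly when $e_i$ and $e_{i+1}$ point the same
way.

Hence $t$ is reduced if and only if every $e_i$ lies in $S\cup S^\tp$, every
$\theta_i$ lies in $\M$, and no $\theta_i=1$ stands between two edges pointing
the same way. Erasing the factors $\theta_i=1$ turns these factorizations
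bijectively into the alternating words.
\end{proof}

\subsection{The conditional expectation}

It remains to extend the collapse $\theta\mapsto\widehat\theta$ to all of $\B$.

\begin{proof}[Proof of Theorem \ref{thm:main}\ref{expectation}]
On $\M$, the map $\theta\mapsto\widehat\theta$ commutes with adjoints, fixes
the diagonal monomials, and is multiplicative by \eqref{eq:separating}. By
Lemma \ref{lem:basis}, it extends linearly to a unital $*$-homomorphism
$\Theta(\B)\to\Delta(\B)$ that fixes $\Delta(\B)$. This homomorphism preserves
$\psi$ by Lemma \ref{lem:collapse}. By \ref{product}, it extends further to a
$*$-homomorphism $\CE:\B\to\B$ that fixes $\A$ and $\A^\tp$.

The image of $\CE$ is the subalgebra $\A*\A^\tp*\Delta(\B)$, and $\CE$ fixes
this subalgebra pointwise. So $\CE$ is idempotent and is a bimodule map over
its image. Moreover, $\CE$ sends each alternating product of centered elements
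to another such product. By \ref{free}, both have trace zero. Together with
$1$, these products span $\B$, and so $\psi\circ\CE=\psi$. Thus $\CE$ is a
homomorphic conditional expectation.

If $x\in\ker\CE$, then $\psi(xy)=\psi(\CE(x)\CE(y))=0$ for all $y\in\B$. Taking
$x=t-\CE(t)$ gives $\CE(t)\equiv t\pmod{\psi}$. If $\CE(t)\in\Delta(\B)$, then
\[
  t=\CE(t)+(t-\CE(t))\in\Theta(\B)+\ker\CE ,
\]
and the converse holds because $\CE(\Theta(\B))=\Delta(\B)$.

Finally, let $t$ be reduced, with factorization \eqref{eq:cut}. Each
$\widehat\theta_i$ is reduced and has the same edges as $\theta_i$. So
$\CE(t)=\widehat\theta_0e_1\cdots e_m\widehat\theta_m$ is a reduced monomial
with $m$ separating edges. By Lemma \ref{lem:basis}, the conditions
$\CE(t)\in\Delta(\B)$ and $t\in\Theta(\B)$ are both equivalent to $m=0$.
\end{proof}

The proof is complete. The following two remarks justify the corrections to
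\cite{AM20} mentioned in the introduction. In both, we assume that $\A\neq\C$
and fix $s\in S$. Let $h\in\M$ consist of two parallel edges labeled $s$ from
the input to the output.

\begin{rem}[The kernel cannot be omitted]\label{rem:kernel}
Suppose that a homomorphic conditional expectation $\mathscr{F}$ onto
$\A*\A^\tp*\Delta(\B)$ satisfied $\mathscr{F}^{-1}(\Delta(\B))=\Theta(\B)$
exactly. Since $h\notin\Delta(\B)$, the element $x=h-\mathscr{F}(h)$ would be a
non-zero element of $\Theta(\B)\cap\ker\mathscr{F}$. Then
$\mathscr{F}(sx)=0\in\Delta(\B)$, whereas $sx\notin\Theta(\B)$ by Theorem
\ref{thm:main}\ref{product}. This is a contradiction.
\end{rem}

\begin{rem}[The choice of representative matters]\label{rem:representatives}
In \cite[Lemma 2.17]{AM20}, the collapse is applied to an arbitrary graph
representing an element of $\B$. The result can depend on that graph.
Collapsing $h^2$ gives one vertex with four loops. Now split the middle vertex
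of $h^2$ into two vertices joined by an edge labeled $1$, each keeping one edge
from each copy of $h$. The new graph represents the same element of $\B$, but
its only separating vertices are the roots. Collapsing it gives $\Delta(h^2)$,
a reduced monomial with two vertices. The two outcomes differ by Lemma
\ref{lem:basis}, although they agree up to degeneracy. Defining the collapse on
reduced monomials removes the ambiguity.
\end{rem}

\end{document}
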